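\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\link{link}
\DeclareMathOperator\col{col}
\newcommand\Gr{\mathcal{G}_r}
\newcommand\rH{\widetilde{H}}
\newcommand\rC{\widetilde{C}}

\title{Manifold Independence Complexes\\ of Graphs without Large Induced Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bayer, Goeckner and Jeli\'c Milutinovi\'c showed that a homology manifold of dimension at least three that is the matching complex of a graph is a sphere or a ball. We extend this to independence complexes of graphs with no induced $K_{1,r+1}$, and hence to matching complexes of hypergraphs of rank $r$. Without boundary, such a manifold is a homology sphere in dimension at least $2r-1$, a bound within two of the best possible. With boundary, it is a homology ball in dimension at least $r^2+2r-1$, and examples of dimension of order $r^{3/2}$ rule out a linear bound. For $r=2$ we classify all claw-free graphs whose independence complex is a pseudomanifold, with or without boundary.
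\end{abstract}

\section{Introduction}

The independence complex $I(H)$ of a graph $H$ has the independent sets of $H$ as its faces. When $H$ is the line graph $L(G)$, this is the matching complex $M(G)$.

Bayer, Goeckner and Jeli\'c Milutinovi\'c \cite{BGJ} determine all graphs whose matching complex is a homology manifold. The torus and three surfaces with boundary occur in dimension two, but in higher dimensions there are only spheres and balls. Nikseresht \cite{Nik} gives another proof of the classification of Gorenstein matching complexes, and Goeckner, et al.\ \cite{GHJR} classify the two-dimensional Buchsbaum ones. Outside of line graphs, Gorenstein independence complexes are characterized by Hoang and Trung \cite{HT} for triangle-free graphs, by Trung \cite{Trung} for planar graphs, and by Oboudi and Nikseresht \cite{ON} for graphs of independence number two. Cooper, et al.\ \cite{CFHNV} find families of independence complexes that are spheres and balls. Engstr\"om \cite{Eng} and Dao and Schweig \cite{DS} prove connectivity bounds for graphs that exclude an induced star.

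It is asked in \cite[Section 6]{BGJ} which independence complexes are homology manifolds. Every flag complex is an independence complex, so the topology is restricted only if the graph is. We keep just one property of line graphs. For $r\ge2$, let $\Gr$ be the class of graphs with no induced $K_{1,r+1}$. Then $\mathcal G_2$ is the class of claw-free graphs, and $\Gr$ contains the line graph of every hypergraph whose edges have at most $r$ elements.

Consider the homology manifolds $I(H)$ with $H\in\Gr$. Let $D(r)$ be the largest dimension of one without boundary that is not a homology sphere, and let $D^\partial(r)$ be the largest dimension of one with boundary that is not a homology ball. We prove that these numbers are finite, that $D(2)=D^\partial(2)=2$, and that
\[
2r-4\le D(r)\le 2r-2,\qquad (2r/3)^{3/2}-O(r)\le D^\partial(r)\le r^2+2r-2 .
\]
So the phenomenon found in \cite{BGJ} persists for every $r$, but the two thresholds, which agree for matching complexes of graphs, grow at different rates.

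In Section~\ref{sec:prelim}, we fix notation and prove some homological lemmas. In Section~\ref{sec:claw}, we extend the classification in \cite{BGJ} from line graphs to claw-free graphs, and from homology manifolds to pseudomanifolds. We prove the bounds on $D(r)$ in Section~\ref{sec:closed} and those on $D^\partial(r)$ in Section~\ref{sec:boundary}. Section~\ref{sec:further} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{General properties of independence complexes}

Graphs are finite and simple. Let $H$ have vertex set $V$, and let $\Delta=I(H)$. The words \emph{adjacent} and \emph{neighbor} refer to $H$, while two vertices that form an edge of $\Delta$ are called \emph{compatible}. For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write $\Delta[X]$ and $\Delta-X$ for the subcomplexes induced on $X$ and on $V\setminus X$, and $\alpha(X)$ for the largest size of a face contained in $X$.

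The link of a face $\sigma$ is $\Delta-N[\sigma]$, and the closed star of a vertex $x$ is the cone $\Delta-N(x)$. Disjoint unions of graphs correspond to joins of complexes. If $H\in\Gr$, then
\begin{equation}\label{eq:alpha}
\alpha(N[X])\le r|X|\qquad\text{for all }X\subseteq V.
\end{equation}

Homology is taken over an arbitrary fixed field, and $\rC$ denotes the augmented chain complex. A complex is \emph{acyclic} if its reduced homology vanishes. We call it \emph{$k$-spherical} if it has the reduced homology of $S^{k-1}$. Thus $\{\varnothing\}$ is $0$-spherical, and the numbers $k$ add under joins.

Let $X$ be a set of vertices of a complex $\Lambda$. To \emph{group $\Lambda$ by $X$} is to sort its faces by their intersection with $X$. The \emph{fiber} over a face $\xi\in\Lambda[X]$ is $(\link_\Lambda\xi)-X$.

\begin{lemma}[Grouping Lemma]\label{lem:group}\mbox{}
\begin{enumerate}
\item Suppose the fibers over all faces of a subcomplex $\mathcal D$ of $\Lambda[X]$ are acyclic. Then the homology of $\rC(\Lambda)$ is unchanged if we \emph{discard}, that is, factor out, the faces $\tau$ with $\tau\cap X\in\mathcal D$.
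\item Suppose $\Lambda[X]=\Lambda'[X]$, and a simplicial map $\Lambda\to\Lambda'$ fixes $X$, sends no other vertex into $X$, and is a homology isomorphism on every fiber. Then it is a homology isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the chain complexes by $|\tau\cap X|$. The successive quotients are direct sums of shifted chain complexes of fibers.
\end{proof}

A poset is identified with its order complex. We use the nerve theorem, and the fact that pointwise comparable order-preserving maps are homotopic; see \cite[Section 10]{Bj}.

\subsection{Manifolds}

Our conventions for homology manifolds are those of \cite{BGJ}.

\begin{definition}
Let $\Delta$ be a $d$-dimensional complex. It is a \emph{homology manifold without boundary} if the link of each nonempty face $\sigma$ has the homology of $S^{d-|\sigma|}$, and a \emph{homology sphere} if this also holds for $\sigma=\varnothing$.

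It is a \emph{homology manifold with boundary} if the link of each nonempty face $\sigma$ is acyclic or has the homology of $S^{d-|\sigma|}$, and the faces with acyclic link, together with $\varnothing$, form a $(d-1)$-dimensional homology manifold $\partial\Delta$ without boundary. If $\Delta$ is also acyclic, it is a \emph{homology ball}. Nonempty faces outside $\partial\Delta$ are \emph{interior}; their links are homology spheres.
\end{definition}

\begin{definition}
A \emph{ridge} of a pure complex is a face of codimension one, and a \emph{flip} passes from one facet to another across a common ridge. A pure complex is a \emph{pseudomanifold} if each ridge lies in at most two facets and any two facets are joined by a sequence of flips. It is \emph{without boundary} if each ridge lies in exactly two facets.
\end{definition}

Connected homology manifolds are pseudomanifolds. A join is a pseudomanifold if and only if its factors are.

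We need two duality theorems; see \cite[Chapter V]{Bredon}. Let $Y$ be a subcomplex of a homology $d$-sphere $\Sigma$, and let $P$ be the poset of faces not in $Y$. Alexander duality says that $\rH_p(P)\cong\rH^{d-p-1}(Y)$. If $Y=\Sigma[X]$, then $P$ may be replaced by $\Sigma-X$. Poincar\'e--Lefschetz duality says that $H^p(\Delta)\cong H_{d-p}(\Delta,\partial\Delta)$ for an orientable homology $d$-manifold, and so for a simply connected one. Alexander duality applied to the closed star of a vertex gives the following.

\begin{lemma}\label{lem:antistar}
If $\Sigma=I(H)$ is a homology sphere, then $\Sigma[N(x)]$ is acyclic for every vertex $x$.
\end{lemma}

The next lemma is a homological form of general position.

\begin{lemma}[Deletion Lemma]\label{lem:del}
Let $\Delta$ be a homology $d$-manifold, with or without boundary, and let $W$ be a set of vertices. For $p\le d-\alpha(W)$,
\[
H_p(\Delta,\Delta-W)=0\qquad\text{and}\qquad H_p\bigl(\Delta,\partial\Delta\cup(\Delta-W)\bigr)=0.
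\]
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of all faces in the first case, and the set of interior faces in the second. The relative chain complex $Q$ has as a basis the faces in $\mathcal U$ that meet $W$.

For a nonempty face $\omega\subseteq W$, let $Q^\omega$ be the quotient of $Q$ spanned by the faces containing $\omega$. Up to a shift by $|\omega|$, this is $\rC(\link_\Delta\omega)$ or, in the second case with $\omega\in\partial\Delta$, the chain complex of the pair $(\link_\Delta\omega,\link_{\partial\Delta}\omega)$. So $Q^\omega$ has no homology outside degree $d$. The sequence
\[
0\to Q\to\bigoplus_{|\omega|=1}Q^\omega\to\bigoplus_{|\omega|=2}Q^\omega\to\dots\to\bigoplus_{|\omega|=\alpha(W)}Q^\omega\to0
\]
is exact, since each basis face $\tau$ contributes the augmented cochain complex of the nonempty simplex $\tau\cap W$. Hence $H_p(Q)\neq0$ forces $p+\alpha(W)-1\ge d$.
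\end{proof}

\begin{corollary}\label{cor:conn}
Let $H\in\Gr$, and let $\Delta=I(H)$ be a homology $d$-manifold, with or without boundary. Then $\rH_p(\Delta)=0$ for $p\le d-r$. If $d\ge r+1$, then $\Delta$ is simply connected.
\end{corollary}

\begin{proof}
Take $W=N(x)$ for any vertex $x$. Then $\alpha(W)\le r$ and $\Delta-W$ is a cone, so Lemma~\ref{lem:del} gives the first claim. The proof of that lemma also applies to the universal cover of $\Delta$ and the preimage of $W$. For $d\ge r+1$, it shows that the preimage of $\Delta-W$ is connected. This preimage consists of one copy of $\Delta-W$ for each sheet, so there is only one sheet.
\end{proof}

\section{Claw-free graphs}\label{sec:claw}

We begin with the case $r=2$, where we can answer the following question in full.
\begin{quote}
For which claw-free graphs $H$ is $I(H)$ a pseudomanifold?
\end{quote}
It suffices to treat connected $H$. In dimension zero the graphs are $K_1$ and $K_2$. In dimension one they are the complements of the paths on at least four vertices and of the cycles on at least five vertices. In higher dimensions we will see that only line graphs occur.

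\begin{definition}
Let $\mathcal P_n$ be the set of connected triangle-free graphs on $2n+1$ vertices in which every maximal matching has $n$ edges.
\end{definition}

A \emph{diamond} is $K_4$ with one edge removed.

\begin{lemma}\label{lem:diamond}
Let $H$ be a connected claw-free graph such that $\Delta=I(H)$ is a pseudomanifold of dimension $d\ge2$. Then $H$ has no induced diamond.
\end{lemma}

\begin{proof}
Suppose there is an induced diamond, with nonadjacent vertices $p$ and $q$. Extend $\{p,q\}$ to a facet $\rho\cup\{p,q\}$, where $|\rho|=d-1$. Since $H$ is claw-free, the diamond lies in $V\setminus N[\rho]$. Among all sets $V\setminus N[\rho]$ that contain the diamond, with $\rho$ a face of size $d-1$, choose a maximal one, $S$. Then $\Lambda=\Delta[S]$ is a graph with all degrees equal to $1$ or $2$, and it contains an edge and two isolated vertices as an induced subgraph.

\medskip\noindent\textbf{Claim.} Let $S=V\setminus N[\rho]$ with $\rho$ a face of size $d-1$, and let $y$ have exactly one neighbor in $\rho$. Suppose that $R=N(y)\cap S$ is nonempty and disjoint from some edge $e$ of $\Lambda$. Then $\Lambda$ is a path $v_1v_2\cdots v_6$, with $e=v_3v_4$ and $R=\{v_2,v_5\}$.
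\medskip

If an edge $e'$ of $\Lambda$ is disjoint from $R$, then every vertex of $R$ is compatible with an end of $e'$. Otherwise that vertex would be the center of a claw whose leaves are $y$ and the ends of $e'$. It follows that $|R|\le2$ and that $\Lambda$ is connected. Because of the induced subgraph above, $\Lambda$ is a path on at least six vertices or a cycle on at least seven.

If $|R|=1$, then every vertex of $\Lambda$ is within distance two of $R$, which allows only five vertices. So $\Lambda$ contains a path $v_2v_3v_4v_5$ with $e=v_3v_4$ and $R=\{v_2,v_5\}$. A second edge disjoint from $R$ would close a $6$-cycle. Thus all other edges meet $R$, and the claim follows.

\medskip
We next show that such $\rho$ and $y$ exist. Let $\mathcal F$ be the set of facets $\rho\cup e$ with $S=V\setminus N[\rho]$ and $e$ an edge of $\Lambda$. Since $H$ is connected and $S\ne V$, some vertex outside $S$ has a neighbor in $S$, and this vertex is in no member of $\mathcal F$. So some flip leads from a facet $\rho\cup e\in\mathcal F$ to a facet outside $\mathcal F$. Say it replaces $k$ by $y$. We have $k\in\rho$, since flipping an end of $e$ stays in $\mathcal F$. Also $y$ has a neighbor in $S$, since otherwise the new facet would be in $\mathcal F$ by the maximality of $S$. The claim now applies to $\rho$ and $y$.

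Let $Y$ be the set of vertices whose only neighbor in $\rho$ is $k$. The link of $\rho\setminus\{k\}$ is a pure $2$-dimensional complex on $\{k\}\cup S\cup Y$, with each edge in at most two triangles. We work in this link. Let $z\in Y\setminus\{y\}$. The set $N(z)\cap S$ contains no edge of $\Lambda$, because such an edge and $k$ would be the leaves of a claw. It meets $v_3v_4$, because that edge already forms triangles with $k$ and $y$. By the claim, it then meets every edge of $\Lambda$. Hence $N(z)\cap S$ is $\{v_1,v_3,v_5\}$ or $\{v_2,v_4,v_6\}$.

The edge $yv_1$ lies in a triangle $yv_1z$. Since $k$ and $v_2$ are neighbors of $y$, we have $z\in Y\setminus\{y\}$, and so $N(z)\cap S=\{v_2,v_4,v_6\}$. In turn, the edge $zv_5$ lies in a triangle $zv_5z'$. Here $z'\notin\{k,y,v_4,v_6\}$, so $z'\in Y\setminus\{y\}$ and $N(z')\cap S=\{v_2,v_4,v_6\}$. Now $zz'$ forms a triangle with each of $v_1$, $v_3$ and $v_5$, a contradiction.
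\end{proof}

\begin{theorem}\label{thm:claw}
Let $H$ be a connected claw-free graph, and let $n\ge3$. Then $I(H)$ is a pseudomanifold of dimension $n-1$ if and only if $H=L(G)$ for some $G\in\mathcal P_n$. It is without boundary if and only if $G=K_{n,n+1}$.
\end{theorem}

\begin{proof}
A matching \emph{exposes} the vertices that it does not cover.

($\Rightarrow$) A graph with no induced claw or diamond is the line graph of a triangle-free graph \cite{HH}. By Lemma~\ref{lem:diamond}, $H=L(G)$ with $G$ connected and triangle-free. All maximal matchings of $G$ have $n$ edges, and it remains to count the vertices.

Let $X$ be the set of vertices of $G$ exposed by some maximum matching. Every edge of $G$ lies in some facet of $M(G)$ but not in all of them. So some flip removes it, and this exposes one of its ends. Thus $X$ meets every edge of $G$.

The sets exposed by maximum matchings are the bases of a matroid, the dual of the matching matroid \cite{EF}. Two distinct elements of $X$ are parallel in it exactly when they are never exposed together. This holds for adjacent elements of $X$. It also holds for $u,v\in X$ with a common neighbor $w$. Indeed, if a maximum matching exposed both, it would have an edge $e$ at $w$, and deleting $e$ would leave a ridge that extends by each of $e$, $wu$ and $wv$. Since $G$ is connected and $X$ meets every edge, $X$ is a single parallel class. The matroid therefore has rank one, and $G$ has $2n+1$ vertices.

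($\Leftarrow$) Let $G\in\mathcal P_n$. Then $M(G)$ is pure. A ridge exposes three vertices, which span at most two edges. It remains to connect the facets by flips.

Let $\mathcal C$ be an equivalence class of facets under flips. We show that no edge of $G$ belongs to all members of $\mathcal C$. Otherwise, by connectivity, there is such an edge $uu'$ and an edge $uv$ with $v$ on no such edge. No member of $\mathcal C$ exposes a neighbor of $u$ or $u'$, since then $uu'$ could be flipped. So $v$ is always covered, but not always by the same edge. Hence some $\mu\in\mathcal C$ has a flip replacing an edge $vw$ by $vh$, where $h$ is the vertex exposed by $\mu$. Both $h$ and $w$ are exposed by members of $\mathcal C$, so neither is adjacent to $u'$. They are not adjacent to each other, as $G$ is triangle-free. Replacing $uu'$ and $vw$ in $\mu$ by $uv$ now gives a maximal matching with $n-1$ edges, a contradiction.

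Two maximum matchings differ by alternating cycles and at most one alternating path, which joins their exposed vertices. The path can be switched one flip at a time. Let $z_1z_2\cdots z_{2\ell}$ be an alternating cycle. By the previous paragraph, some sequence of flips removes an edge of this cycle; stop just before the first flip that does so. The exposed vertex $h$ is then adjacent to the cycle, say to $z_1$, where $z_1z_2$ is in the matching. Flip $z_1z_2$ to $hz_1$, then $z_3z_4$ to $z_2z_3$, and so on around the cycle, and finally $hz_1$ to $z_{2\ell}z_1$. Undoing the initial flips leaves only the cycle switched. (This way of switching a cycle is used in \cite{Ito}.) So $M(G)$ is a pseudomanifold.

\medskip
Finally, $M(G)$ is without boundary exactly when, for every maximum matching, the exposed vertex is adjacent to an end of each matching edge. The graph $K_{n,n+1}$ has this property. Conversely, assume the property, and take a maximum matching $\{u_iw_i\}$ whose exposed vertex $h$ is adjacent to every $u_i$. Suppose $w_iw_j$ is an edge, and choose a third index $k$. Each vertex of the $5$-cycle $hu_iw_iw_ju_j$ is exposed by a maximum matching containing $u_kw_k$, so it is adjacent to $u_k$ or $w_k$. Two consecutive vertices are adjacent to the same one, which gives a triangle. So there is no edge $w_iw_j$. Flipping $u_iw_i$ to $u_ih$ now shows that $w_i$ is adjacent to every $u_j$. Thus $G$ contains $K_{n,n+1}$, and equals it because $G$ is triangle-free.
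\end{proof}

The nonbipartite members of $\mathcal P_n$ are listed by B\"uy\"uk\c{c}olak, G\"oz\"upek and \"Ozkan \cite{BGO}. The bipartite ones are as follows. The starting point of the proof is the criterion of Lesk, Plummer and Pulleyblank \cite{LPP}.

\begin{proposition}\label{prop:bip}
Let $G$ be a connected bipartite graph with sides $U$ and $W$ of sizes $n\ge3$ and $n+1$. Then $G\in\mathcal P_n$ if and only if one of the following holds.
\begin{enumerate}
\item Every vertex of $U$ has at least $n$ neighbors.
\item For some $w\in W$, every component of $G-w$ has the form $K_{a,a}$.
\item For some $u\in U$ and $a,b\ge0$, we have $G-u=K_{a,a+1}\sqcup K_{b,b+1}$ with both larger sides in $W$, and $N(u)$ contains one of these larger sides.
\end{enumerate}
\end{proposition}

\begin{proof}
Neighborhoods in this proof are taken in $G$. A vertex $u\in U$ is exposed by some maximal matching exactly when $N(u)$ can be matched into $U\setminus\{u\}$. By Hall's theorem, $G\in\mathcal P_n$ if and only if every $N(u)$, $u\in U$, contains a nonempty set $X$ with $|N(X)|\le|X|$. The three families satisfy this condition.

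Conversely, let $G\in\mathcal P_n$. For nonempty $Z\subseteq W$, let $e(Z)$ count the $u\in U$ with $N(u)\subseteq Z$. By the proof of Theorem~\ref{thm:claw}, each edge has an end that some maximum matching exposes, and this must be its end in $W$. Hence $e(Z)\le|Z|-1$. Call $Z$ \emph{tight} if equality holds. Singletons are tight. Since $e$ is supermodular, two tight sets that meet have tight union and intersection.

Let $Z_1,\dots,Z_s$ be the maximal proper tight sets, and put $X_i=W\setminus Z_i$. The $Z_i$ cover $W$, and $|N(X_i)|=|X_i|$. By the condition above, every $N(u)$ contains some $X_i$.

\textbf{Case I.} The $Z_i$ are pairwise disjoint and $s\ge3$. Then no $N(u)$ lies in a single $Z_i$. So the $Z_i$ are singletons, and (1) holds.

\textbf{Case II.} Either $s=2$, or two of the sets meet, say $Z_1$ and $Z_2$. By maximality, any two of the $Z_i$ that meet have union $W$. So $Z_1\cup Z_2=W$. Every other $Z_i$ meets both $Z_1$ and $Z_2$, and hence contains $X_1\cup X_2$. It follows that the $X_i$ are pairwise disjoint.

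If $\bigcap Z_i$ is nonempty, then it is tight and contains no $N(u)$, so it is a single vertex $w$. The sets $N(X_i)$ cover $U$ and their sizes sum to $n$. They therefore partition $U$, and (2) holds. If $\bigcap Z_i$ is empty, the sizes sum to $n+1$. Then one vertex $u$ lies in two of the $N(X_i)$, and each other vertex of $U$ lies in one. Connectivity forces $s=2$, and (3) holds.
\end{proof}

We now return to homology manifolds. The spider $\mathrm{Sp}_k$ is $K_{1,k}$ with every edge subdivided once. Let $G$ be connected, with $M(G)$ a homology manifold of dimension at least two. By \cite[Theorems 4.2, 4.3, 5.3 and 5.4]{BGJ}, either $G$ is a spider and $M(G)$ is a combinatorial ball, or $G$ is one of nine \emph{exceptional graphs} on seven vertices. These give one torus, one annulus, four M\"obius strips and three punctured tori.

\begin{corollary}\label{cor:claw}
Let $H$ be a claw-free graph with $\dim I(H)\ge2$. Then $I(H)$ is a homology manifold, with or without boundary, if and only if either
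\begin{enumerate}
\item $H$ is the line graph of an exceptional graph, or
\item each component of $H$ is $K_1$, $K_2$, the complement of a path or a cycle, or the line graph of a spider.
\end{enumerate}
In the second case $I(H)$ is a combinatorial sphere or ball. In particular, $D(2)=D^\partial(2)=2$.
\end{corollary}

\begin{proof}
The complexes in (2) are joins of combinatorial spheres and balls. Conversely, let $I(H)$ be a homology manifold. It is connected, since a triangle and a vertex in another component would give a claw. So it is a pseudomanifold. If $H$ is connected, apply Theorem~\ref{thm:claw} and the quoted classification. Otherwise the independence complex of each component is the link of a nonempty face, and hence a homology sphere or ball. The same argument applies to those of dimension at least two, and the others were listed at the start of this section.
\end{proof}

\section{Manifolds without boundary}\label{sec:closed}

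For general $r\ge2$ we ask the following.
\begin{quote}
In which dimensions must a homology manifold $I(H)$ without boundary, with $H\in\Gr$, be a homology sphere?
\end{quote}
The complement of a vertex star has small homotopy dimension, and we play this against duality. Brehm and K\"uhnel \cite{BK} use the same principle for manifolds with few vertices.

\begin{theorem}\label{thm:closed}
Let $H\in\Gr$, and let $I(H)$ be a homology manifold without boundary of dimension $d\ge2r-1$. Then $I(H)$ is a simply connected homology sphere.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:conn}, $I(H)$ is simply connected and has no reduced homology in degrees $p\le d-r$. By Poincar\'e duality, it has none in degrees $r\le p\le d-1$, and its top homology has dimension one. Since $d-r\ge r-1$, this accounts for all degrees.
\end{proof}

The torus $M(K_{3,4})$ shows that the theorem is sharp for $r=2$. The next proposition, with $t=r-1$, gives $D(r)\ge2r-4$ for all $r\ge3$.

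\begin{proposition}\label{prop:product}
For every $t\ge2$ there is a graph $H\in\mathcal G_{t+1}$ such that $I(H)$ triangulates $S^{t-1}\times S^{t-1}$.
\end{proposition}

\begin{proof}
Consider the complete fan in $\mathbb R^2$ with the \emph{positive} generators $(\pm1,0)$, the \emph{negative} generators $(0,\pm1)$, and the four \emph{neutral} generators $(\pm1,\pm1)$. Each cone has at most one neutral generator and at most one other generator. Take the product of $t$ such fans, which we call \emph{blocks}. The function $\sum_b(|x_b|-|y_b|)$ is linear on each cone, with values $1$, $-1$ and $0$ on the three kinds of generators. Its zero set is the cone over $S^{t-1}\times S^{t-1}$.

Let a cone have the sets $P$, $Q$ and $Z$ of positive, negative and neutral generators. Its intersection with the zero set is generated by $Z$ and the sums $p+q$, for $(p,q)\in P\times Q$. This is the cone over the join of the simplex $Z$ with the product of the simplices $P$ and $Q$. Order $P$ and $Q$ by block, and give the product its staircase triangulation, whose faces are the chains in $P\times Q$. These triangulations agree on common faces, so we obtain a triangulation of $S^{t-1}\times S^{t-1}$.

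Its vertices are the neutral generators and the pairs $(p,q)$ from different blocks. A set of vertices is a face exactly when its generators lie in one cone and its pairs form a chain. Both conditions can be tested two vertices at a time, so the triangulation is $I(H)$ for a graph $H$.

Since $|P|+|Q|\le t$, a face contains at most $t-1$ pairs. It contains at most one neutral vertex from each block. A vertex $v$ involves at most two blocks, and it is compatible with all neutral vertices of the other blocks. Therefore $\alpha(N(v))\le(t-1)+2$.
\end{proof}

\section{Manifolds with boundary}\label{sec:boundary}

We turn to the corresponding question for balls.
\begin{quote}
In which dimensions must a homology manifold $I(H)$ with boundary, with $H\in\Gr$, be a homology ball?
\end{quote}
Here duality exchanges absolute and relative homology, so Corollary~\ref{cor:conn} is not enough. For a vertex $x$ of $\Delta=I(H)$ and a face $\sigma\in\link_\Delta x$, put
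\[
A_\sigma=\Delta[N(x)\setminus N(\sigma)].
\]
If $\sigma$ is interior, then $A_\sigma$ is acyclic, by Lemma~\ref{lem:antistar} applied to $\link_\Delta\sigma$. We first show that this test detects the boundary on a small face. The argument is that of the topological Helly theorem \cite{Helly}.

\begin{lemma}\label{lem:helly}
Let $H\in\Gr$, and let $\Delta=I(H)$ be a homology manifold with boundary. Then there are a vertex $x$, a face $\sigma\in\link_\Delta x$ and an integer $i\ge-1$ with $\rH_i(A_\sigma)\ne0$ and $|\sigma|+i+1\le r$.
\end{lemma}

\begin{proof}
Let $\rho$ be a ridge in $\partial\Delta$, and let $\rho\cup\{x\}$ be the only facet containing it. Then $A_\rho=\{\varnothing\}$ is not acyclic. Choose a minimal $\sigma\subseteq\rho$ for which $A_\sigma$ is not acyclic, say $\rH_i(A_\sigma)\neq0$. Since $\dim A_\varnothing\le r-1$, we are done if $\sigma=\varnothing$. Otherwise consider the Mayer--Vietoris resolution
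\[
0\to\rC(A_\sigma)\to\bigoplus_{|\pi|=|\sigma|-1}\rC(A_\pi)\to\dots\to\rC(A_\varnothing)\to Q\to0,
\]
where $\pi$ ranges over subsets of $\sigma$, and $Q$ is the chain complex of $A_\varnothing$ relative to $\bigcup_{v\in\sigma}A_{\{v\}}$. All terms between $\rC(A_\sigma)$ and $Q$ are acyclic. So $H_{i+|\sigma|}(Q)\cong\rH_i(A_\sigma)\ne0$, and $i+|\sigma|\le r-1$.
\end{proof}

\begin{theorem}\label{thm:boundary}
Let $H\in\Gr$, and let $\Delta=I(H)$ be a homology manifold with boundary of dimension $d\ge r^2+2r-1$. Then $\Delta$ is a simply connected homology ball.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:conn}, $\Delta$ is simply connected and $\rH_p(\Delta)=0$ for $p\le d-r$. By Poincar\'e--Lefschetz duality, it suffices to prove that $H_j(\Delta,\partial\Delta)=0$ for $j\le r-1$.

Let $C$ be the chain complex of $(\Delta,\partial\Delta)$, whose basis is the set of interior faces. Suppose $z\in C$ is a $j$-cycle that is not a boundary, with $j\le r-1$. Take $x$, $\sigma$ and $i$ from Lemma~\ref{lem:helly}, and let $\zeta$ be an $i$-cycle of $\rC(A_\sigma)$ that is not a boundary. By the K\"unneth formula, $\zeta\otimes z$ is not a boundary in $\rC(A_\sigma)\otimes C$. We will show that it is homologous to a cycle in an acyclic subcomplex.

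For $\eta\in A_\sigma$, put $W_\eta=N[x]\cup N(\sigma\cup\eta)$. Let $E$ be spanned by the elements $\eta\otimes\tau$ with $\tau$ interior and $\tau\cap W_\eta=\varnothing$. This is a subcomplex of $\rC(A_\sigma)\otimes C$. If $\tau$ occurs in $E$, then $\sigma\cup\tau$ is an interior face that lies in $\link_\Delta x$. The faces $\eta$ that occur with $\tau$ are exactly those of $A_{\sigma\cup\tau}$, which is acyclic. Filtering by $|\tau|$ shows that $E$ is acyclic.

Let $B$ be the subcomplex of $\rC(A_\sigma)\otimes C$ spanned by all $\eta\otimes\tau$ with $|\eta|\le i+1$. It contains $\zeta\otimes z$. Filter $B/(B\cap E)$ by $|\eta|$. A face $\eta$ of size $i+1-k$, where $k\ge0$, contributes
\[
H_{j+k}\bigl(\Delta,\partial\Delta\cup(\Delta-W_\eta)\bigr)
\]
to the homology of the successive quotients in degree $i+j$. By \eqref{eq:alpha} and Lemma~\ref{lem:helly},
\[
\alpha(W_\eta)\le r(1+|\sigma|+|\eta|)\le r(r+1-k),
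\]
and so $d-\alpha(W_\eta)\ge r-1+rk\ge j+k$. By Lemma~\ref{lem:del}, every contribution vanishes. Thus $H_{i+j}(B/(B\cap E))=0$, and $\zeta\otimes z$ is homologous to a cycle in $E$. It is therefore a boundary, which is a contradiction.
\end{proof}

One might expect the bound of Theorem~\ref{thm:closed} to hold here as well, as it does for $r=2$. In the rest of this section we show that no linear bound holds. We will modify a join of $t$ large spheres so that two new vertices $w$ and $w'$ have neighbors in all $t$ factors, while every other vertex has neighbors in at most one. Then we will delete $w$ and $w'$.

The modification is built from tournaments. It was suggested by Sch\"onhardt's twisted prism \cite{Sch}, and by the sink function of Chattopadhyay, Mande and Sherif \cite{CMS}, which also exploits the fact that a tournament has at most one sink.

Put $n=\binom t2$ and $c=n-t+1=\binom{t-1}2$. Let $O$ be the boundary of the $n$-dimensional crosspolytope with vertices $x_{ij}$, for distinct $i,j\in[t]$, where $x_{ij}$ is antipodal to $x_{ji}$. Give $x_{ij}$ the \emph{color} $i$. For $S\subseteq[t]$, let $O_S$ and $\psi_S$ be the restrictions of $O$ and of a face $\psi$ to the vertices with color in $S$. Note that
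\begin{equation}\label{eq:cone}
O_S\text{ is a cone with apex }x_{ij}\text{ whenever }i\in S\text{ and }j\notin S.
\end{equation}
Call a face of $O$ \emph{full} if it uses all $t$ colors, and let $R_t$ be the poset of full faces.

\begin{lemma}\label{lem:full}
For $t\ge1$, the poset $R_t$ is $\binom{t-1}2$-spherical.
\end{lemma}

\begin{proof}
For $t\le2$ the poset is empty. For $t\ge3$, the faces that are not full form the union of the $t$ complexes $O_{[t]\setminus\{i\}}$. By \eqref{eq:cone} and the nerve theorem, this union is homotopy equivalent to $S^{t-2}$. By Alexander duality in $O$, the poset $R_t$ has the homology of $S^{n-t}$.
\end{proof}

\begin{definition}
The complex $\Gamma$ has the vertices of $O$, a vertex $\lambda_\varphi$ for each $\varphi\in R_t$, and a vertex $w$. Its faces are those of the cone $w\ast O$, together with the sets
\[
\tau\cup\{\lambda_{\varphi_1},\dots,\lambda_{\varphi_k}\}\qquad\text{with }\tau\subseteq\varphi_1\subsetneq\dots\subsetneq\varphi_k.
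\]
The vertices $\lambda_\varphi$ have no color, and $w$ has all $t$ colors. Let $\col\beta$ be the set of colors appearing in a face $\beta$, and let $\Gamma_S=\{\beta\in\Gamma:\col\beta\subseteq S\}$.
\end{definition}

The complex $\Gamma$ is flag, and its faces have at most $n+1$ vertices. The next lemma says that it behaves like a homology subdivision \cite{Ath} of the join of a $(c-1)$-sphere with the simplex $[t]$.

\begin{lemma}\label{lem:gamma}
Let $\beta\in\Gamma_S$. Then $\Lambda=\link_{\Gamma_S}\beta$ is acyclic if $S\ne\col\beta$, and is $(c+|S|-|\beta|)$-spherical if $S=\col\beta$.
\end{lemma}

\begin{proof}
Put $T=[t]\setminus S$, so that $c+|S|=n+1-|T|$. Let $\tau$ be the set of vertices of $\beta$ that lie in $O$. If $w\in\beta$, then $\Lambda=\link_O\tau$ and the claim is clear. Assume $w\notin\beta$.

\textbf{Case I.} $S\neq\col\beta$. Group $\Lambda$ by the vertices $\lambda_\psi$, and consider the fiber over $\xi$. If $\xi\cup\beta$ contains some $\lambda_\psi$, take the smallest such $\psi$. The fiber is then the simplex $\psi_S\setminus\tau$, which is nonempty because $\psi$ is full. Otherwise the fiber is a cone. Its apex is $w$ if $T=\varnothing$; if $T\ne\varnothing$, any $x_{ij}$ with $i\in S\setminus\col\beta$ and $j\in T$ is an apex. By Lemma~\ref{lem:group}, $\Lambda$ is acyclic.

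\textbf{Case II.} $S=\col\beta$ and $\beta=\tau\cup\{\lambda_{\varphi_1},\dots,\lambda_{\varphi_k}\}$ with $k\ge1$. Let $\varphi=\varphi_1$ be the smallest index. Then $\Lambda=\Lambda^+\ast\Lambda^-$, where $\Lambda^+$ is induced on the vertices $\lambda_\psi$ with $\psi\supsetneq\varphi$. The complex $\Lambda^+$ is a link in the barycentric subdivision of $\link_O\varphi$, and it is $(n-|\varphi|-k+1)$-spherical.

Group $\Lambda^-$ by the vertices of $O$. For $\tau\subseteq\tau'\subseteq\varphi_S$, the fiber over $\tau'\setminus\tau$ is the poset of full faces $\psi$ with $\tau'\subseteq\psi\subsetneq\varphi$. If $\tau'\neq\varphi_S$, it is contracted by
\[
\psi\ \supseteq\ \tau'\cup\psi_T\ \subseteq\ \tau'\cup\varphi_T .
\]
If $\tau'=\varphi_S$, it is the face poset of the boundary of the product of the simplices $\varphi_{\{i\}}$, $i\in T$, so it is $(|\varphi_T|-|T|)$-spherical. Discarding the other fibers shows that $\Lambda^-$ is $(|\varphi|-|\tau|-|T|)$-spherical. Hence $\Lambda$ is $(n+1-|T|-|\beta|)$-spherical.

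\textbf{Case III.} $\beta=\tau$ is full. Group as in Case I. The fiber over $\xi$ is $\{\varnothing\}$ if $\lambda_\tau\in\xi$, and is acyclic otherwise. After discarding, we are left with the chain complex of the barycentric subdivision of $\link_O\tau$, shifted by one. So $\Lambda$ is $(n+1-|\tau|)$-spherical.

\textbf{Case IV.} $\beta=\tau$ and $S=\col\tau\neq[t]$. Group $\Lambda$ by the vertices of $O$. For $\tau\subseteq\tau'\in O_S$, the fiber over $\tau'\setminus\tau$ is the poset $P(\tau')$ of full faces containing $\tau'$.

Suppose $x_{ji}\notin\tau'$ for some $j\in S$ and $i\in T$. Apply the following steps to $\psi\in P(\tau')$:
\begin{enumerate}
\item replace $\psi$ by $\tau'\cup\psi_T$;
\item add $x_{ij}$;
\item delete the other vertices of color $i$;
\item add $x_{ki}$ for every $k\in T\setminus\{i\}$;
\item delete the other vertices of each color $k\in T\setminus\{i\}$.
\end{enumerate}
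Each step gives an order-preserving map $P(\tau')\to P(\tau')$ comparable with the previous one, and the last map is constant. So $P(\tau')$ is contractible.

If $x_{ji}\notin\tau$, we may therefore discard all faces of $\Lambda$ that omit $x_{ji}$. This leaves the chain complex of the link of $\tau\cup\{x_{ji}\}$, shifted by one. Thus it suffices to prove the claim when $\tau$ contains every $x_{ji}$ with $j\in S$ and $i\in T$.

In that situation, for each full $\psi\supseteq\tau$, the face $\psi_T$ belongs to the copy $R$ of $R_{|T|}$ on the index set $T$. Sending $\lambda_\psi$ to $\psi_T$ and fixing the vertices of $O$ defines a simplicial map $\Lambda\to(\link_{O_S}\tau)\ast R$. On each fiber $P(\tau')$ it is a homotopy equivalence, with inverse $\chi\mapsto\tau'\cup\chi$. By Lemma~\ref{lem:group}, it is a homology isomorphism. Now $\link_{O_S}\tau$ is the boundary of a crosspolytope with $n-\binom{|T|}2-|\tau|$ antipodal pairs, and $R$ is $\binom{|T|-1}2$-spherical by Lemma~\ref{lem:full}. These two numbers sum to $n+1-|T|-|\tau|$.
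\end{proof}

Let $J$ be a flag complex with a face $a=\{a_1,\dots,a_t\}$, and write $a_S=\{a_i:i\in S\}$. To \emph{substitute $\Gamma$ for $a$} is to form the complex
\[
J'=\{\varepsilon\cup\beta:\ \varepsilon\in J-a,\ \beta\in\Gamma,\ \varepsilon\cup a_{\col\beta}\in J\}.
\]
It is flag, because $J$ and $\Gamma$ are.

\begin{lemma}\label{lem:sub}
If $J$ is a flag homology $(m-1)$-sphere, then $J'$ is a homology $(m+c-1)$-sphere.
\end{lemma}

\begin{proof}
Let $\varepsilon_0\cup\beta$ be a face of $J'$, and put $S_0=\col\beta$. Group its link by the vertices of $J-a$. The fibers are indexed by the faces $\varepsilon\supseteq\varepsilon_0$ of $J-a$ for which
\[
S(\varepsilon)=\{i:\varepsilon\cup\{a_i\}\in J\}
\]
contains $S_0$, and the fiber of $\varepsilon$ is the link of $\beta$ in $\Gamma_{S(\varepsilon)}$. The set $S(\varepsilon)$ shrinks as $\varepsilon$ grows. By Lemmas~\ref{lem:group} and~\ref{lem:gamma}, we may discard the faces with $S(\varepsilon)\neq S_0$. What remains is $Q\otimes\rC(\link_{\Gamma_{S_0}}\beta)$, where $Q$ is the chain complex spanned by the faces $\varepsilon\setminus\varepsilon_0$ with $S(\varepsilon)=S_0$.

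Group $\link_J(\varepsilon_0\cup a_{S_0})$ in the same way. Its fibers are the simplices $a_{S(\varepsilon)\setminus S_0}$, and discarding leaves $Q$. So $Q$ has the homology of an $(m-|\varepsilon_0|-|S_0|)$-spherical complex. By Lemma~\ref{lem:gamma}, the link of $\varepsilon_0\cup\beta$ is $(m+c-|\varepsilon_0|-|\beta|)$-spherical.
\end{proof}

\begin{theorem}\label{thm:annulus}
Let $t\ge3$ and $r>\binom{t+1}2$. There is a graph $H\in\Gr$ such that $I(H)$ is a homology manifold with boundary of dimension
\[
d=t\left(r-\binom{t+1}2\right)+(t-1)(t-2)-1,
\]
with the homology of $S^{d-1}$. In particular, $D^\partial(r)\ge(2r/3)^{3/2}-O(r)$.
\end{theorem}

\begin{proof}
Put $u=r-\binom{t+1}2$. For $i\in[t]$, let $\Sigma_i$ be the barycentric subdivision of the boundary of a $u$-dimensional crosspolytope, and let $a_i$ and $a_i'$ be antipodal vertices of that crosspolytope. Their closed stars in $\Sigma_i$ are disjoint. In $\Sigma_1\ast\dots\ast\Sigma_t$, substitute $\Gamma$ for $\{a_1,\dots,a_t\}$, and then a second copy $\Gamma'$ for $\{a_1',\dots,a_t'\}$. By Lemma~\ref{lem:sub}, the result is a flag homology sphere $\Sigma$ of dimension $tu+2c-1=d$. A vertex of $\Gamma$ and a vertex of $\Gamma'$ are compatible exactly when they share no color.

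The vertices $w\in\Gamma$ and $w'\in\Gamma'$ have disjoint closed stars in $\Sigma$. Indeed, they are not compatible with each other. A vertex of $\Sigma_i$ compatible with both would be compatible with $a_i$ and $a_i'$. The vertices $\lambda_\varphi$ of $\Gamma$ are not compatible with $w$, and the vertices $x_{ij}$ of $\Gamma$ are not compatible with $w'$. The same holds for $\Gamma'$ with the roles of $w$ and $w'$ exchanged.

Let $\Delta=\Sigma-\{w,w'\}$. It is flag, so $\Delta=I(H)$ for a graph $H$. By Alexander duality, deleting one vertex from a homology sphere leaves an acyclic complex. Applying this to links shows that $\Delta$ is a homology $d$-manifold with boundary $\link_\Sigma w\sqcup\link_\Sigma w'$. By Alexander duality in $\Sigma$, it has the homology of $S^{d-1}$.

It remains to check that $H\in\Gr$. Let $V_i$ be the set of vertices of $\Delta$ that lie in $\Sigma_i$ or have color $i$. A face cannot contain vertices of color $i$ from both $\Gamma$ and $\Gamma'$, so $\alpha(V_i)\le u+t-1$. For each vertex $v$ of $\Delta$, the set $N(v)$ lies in the union of one $V_i$ with the vertex set of one of $\Gamma$ and $\Gamma'$. Therefore
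\[
\alpha(N(v))\le(u+t-1)+(n+1)=u+\binom{t+1}2=r .
\]
For the last statement, take $t=\lfloor\sqrt{2r/3}\rfloor$.
\end{proof}

\section{Further areas of research}\label{sec:further}

We have not determined either threshold exactly for $r\ge3$. Without boundary, $D(r)$ is one of $2r-4$, $2r-3$ and $2r-2$. By Corollary~\ref{cor:conn} and duality, an example of dimension $2r-2$ would have reduced homology only in the middle and top degrees. The first case asks for a flag homology $4$-manifold, other than a homology sphere, in which every vertex is compatible with at least two vertices of every facet.

With boundary, the growth exponent of $D^\partial(r)$ lies between $3/2$ and $2$. The loss in Theorem~\ref{thm:annulus} comes from $\Gamma-\{w\}$, where we bounded the induced stars by the size $\binom t2+1$ of a facet. A replacement for $\Gamma$ that satisfies Lemma~\ref{lem:gamma}, and in which these stars and the faces of a single color have size $O(t)$, would show that Theorem~\ref{thm:boundary} has the right order.

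Theorems~\ref{thm:closed} and~\ref{thm:boundary} apply to matching complexes of hypergraphs of rank $r$, but our examples are only shown to lie in $\Gr$. The thresholds for hypergraphs may be smaller. In particular, one can ask whether a linear bound holds there for manifolds with boundary.

\end{document}
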